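\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\A}{\mathbb A}\newcommand{\Hb}{\mathbb H}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\mathcal D}\newcommand{\EE}{\mathcal E}\newcommand{\tO}{\widetilde O}
\newcommand{\Ra}{\mathsf R}\newcommand{\Lo}{\mathsf L}
\newcommand{\ma}{\mathrm a}\newcommand{\mn}{\mathrm n}\newcommand{\mw}{\mathrm w}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

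\begin{document}

\title[Dihedral Maa\ss{} Forms as Random Waves]{Dihedral Maa\ss{} Forms as Random Waves: Error Terms of Weyl Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fourth moment of a dihedral Maa\ss{} newform of any fixed level and spectral parameter $t$ differs from its Gaussian value by $O(t^{-1/3+\e})$. For real-valued forms we determine the variance of the mass in shrinking balls, at all scales, to the same precision. The exponent $1/3$ corresponds to the Weyl bound. Previously an unspecified power saving was known, for squarefree level. We also treat the weighted fourth moment and prove equidistribution in every ball of radius $t^{-1/3+\e}$ in a compact set. The main ingredient is a self-improving inequality for a second moment of Rankin--Selberg $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

According to Berry \cite{Ber}, a Laplacian eigenfunction of large eigenvalue on a hyperbolic surface should resemble a Gaussian random wave. Humphries and Khan \cite{HK} confirmed two predictions of this model for dihedral Maa\ss{} forms of squarefree level. We extend both of their theorems to every level, with error terms as strong as the Weyl bound for the underlying $L$-functions.

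Throughout, $X=\Gamma_1(q)\backslash\Hb$ carries its hyperbolic probability measure, and $g$ is a cusp form on $X$ with $\|g\|_2=1$ and eigenvalue $1/4+t^2$.

\subsection{Mass in Shrinking Balls}

Let $A_R(g;w)$ be the mean of $|g|^2$ over the ball of radius $R$ about $w\in\Hb$, and put
\[\Var(g;R)=\int_X (A_R(g;w)-1)^2\,dw.\]
For level one, the generalised Lindel\"of hypothesis implies that $A_R(g;w)\to1$ for each $w$ if $R\geq t^{-1/3+\e}$ \cite{You}, and that $\Var(g;R)\to0$ if $R\geq t^{-1+\e}$ \cite{Hum}. Unconditionally, Humphries and Khan \cite[Theorem 1.7]{HK} proved $\Var(g;R)\ll t^{-\delta'}$ in the latter range, for some $\delta'>0$, when $g$ is induced from an unramified character of a real quadratic field of odd discriminant. They ask for an asymptotic formula \cite[Remark 1.4]{HK}, and record one for $Rt$ within a small power of $t$ of $1$ \cite[Section 2]{HK}.

\subsection{The Fourth Moment}

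The model predicts that $\|g\|_4^4$ tends to $3$ for real waves and to $2$ for complex ones. For the dihedral forms just mentioned, \cite[Theorem 1.9]{HK} gives $\|g\|_4^4=3+O(t^{-\delta'})$, following an upper bound of Luo \cite{Luo}. The exponent is not specified, and the argument as written gives at most $1/12$. For level one, Buttcane and Khan \cite{BK} obtained a power saving under the Lindel\"of hypothesis, Ki \cite{Ki} proved $\|g\|_4\ll t^\e$, and Zhu \cite{Zhu} has recently proved the asymptotic formula unconditionally, with continuous weights and error term $o(1)$.

\subsection{Results}

Fix a real quadratic field $K$ of discriminant $D$ and character $\chi_D$, an integer $q_0\geq1$, and a multiple $q$ of $Dq_0^2$. For $t\geq1$, let $\Psi(t)$ be the set of Hecke characters of $K$ with conductor dividing $q_0$ and archimedean component $\operatorname{sgn}(x_1x_2)^{\kappa}|x_1/x_2|^{it}$, $\kappa\in\{0,1\}$. It has $O(1)$ elements. Each $\psi\in\Psi(t)$ induces a newform $g_\psi$ on $X$ of eigenvalue $1/4+t^2$, which we scale to have norm one. Finitely many choices of $(K,q_0)$ account for all dihedral newforms of weight zero, given level, and $t\geq1$.

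Let $\DD(t)$ be the set of real-valued functions of norm one in the span of the $g_\psi$, $\psi\in\Psi(t)$, and their oldforms on $X$. These need not be Hecke eigenfunctions. The span is closed under complex conjugation, and $\DD(t)$ contains a multiple of each form with parameter $t$ considered in \cite{HK}.

\begin{theorem}\label{fourththm}
For $g\in\DD(t)$ and fixed $\phi\in C_c^\infty(X)$,
\[\int_X g^4=3+O(t^{-\frac13+\e}),\qquad \int_X\phi g^4=3\int_X\phi+O(t^{-\frac16+\e}).\]
If $\psi\in\Psi(t)$ and no nonzero multiple of $g_\psi$ is real-valued, both formul\ae{} hold for $|g_\psi|^4$ with $2$ in place of $3$.
\end{theorem}

\begin{theorem}\label{variancethm}
Let $g\in\DD(t)$, and let $\nu$ be the spectral measure of $g^2-1$ for the Laplacian. Uniformly for $0\leq T\leq2t$,
\begin{equation}\label{arcsine}
\nu((0,T^2])=\frac4\pi\arcsin\frac{T}{2t}+O(t^{-\frac13+\e}).
\end{equation}
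Uniformly for $0<R\leq1$,
\begin{equation}\label{variance}
\Var(g;R)=\frac{4}{\pi R^2t^2}\int_0^1\frac{J_1(2Rtu)^2}{u^2\sqrt{1-u^2}}\,du+O(t^{-\frac13+\e}).
\end{equation}
In particular, $\Var(g;R)\sim 32/(3\pi^2Rt)$ whenever $Rt\to\infty$ and $R\leq t^{-2/3-\e}$.
\end{theorem}

For larger balls there are no exceptional centres in compact sets. The range is the one that Young obtains for level one from the Lindel\"of hypothesis.

\begin{theorem}\label{ballthm}
For $\psi\in\Psi(t)$, $t^{-1/3}\leq R\leq1$, and $w$ in a fixed compact subset of $\Hb$,
\[A_R(g_\psi;w)=1+O\bigl(t^\e(R^3t)^{-\frac16}\bigr).\]
\end{theorem}

\subsection*{Notation}

We fix a small $\delta>0$ and take $t$ large. Both $A\lesssim B$ and $A=\tO(B)$ mean $|A|\ll t^{C\delta}B$ with $C$ absolute. Implied constants may depend on $q,\e,\delta$ and on fixed test functions and compact sets. All $L$-functions have their factors at infinity and at primes dividing $q$ removed. Finite volume quotients have volume one. The Galois conjugate of $\psi$ is $\psi'$. We fix an even smooth $\omega\geq0$ supported in $[-1,1]$ with $\omega(0)=1$, and write
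\[\mn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \ma(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \mw=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
Matrices of positive determinant are scaled into $\SL_2(\R)$ when they act on row vectors.

\subsection{Elements of the Proofs}

A function on $\Gamma_1(q)\backslash\PSL_2(\R)$ has \emph{type} $k$ if it has weight $2k$. Let $\Delta$ be the Casimir operator, and let $\Ra$ and $\Lo=\overline{\Ra}=-\Ra^*$ be the vector fields that raise and lower the type. On type $k$,
\[-\Lo\Ra=\Delta+k(k+1),\qquad -\Ra\Lo=\Delta+k(k-1).\]
Starting from $g_0=g\in\DD(t)$, we obtain unit vectors $g_k$ of each type $k\in\Z$ with
\begin{equation}\label{ladder}
\Ra g_k=\alpha_kg_{k+1},\quad \Lo g_{k+1}=-\alpha_kg_k,\quad \overline{g_k}=(-1)^kg_{-k},\quad \alpha_k=\bigl|k+\tfrac12+it\bigr|.
\end{equation}
Put $e_k=|g_k|^2$ and $M_k=\|g_k\|_4^4$. The first step expresses the quartic integrals of the $g_k$ through a single function of one variable.

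\begin{proposition}\label{pairingprop}
Let $\phi=1$ or $\phi\in C_c^\infty(X)$. There is a function $m_\phi$ on $\Z$, vanishing at odd integers, with the following property. If $2\leq J\leq t$, $a+b+c+d=0$, and $x=a+b$, $y=a+c$, $z=a+d$ lie in $[-J,J]$, then
\[\int\phi g_ag_bg_cg_d=(-1)^ym_\phi(x)+(-1)^zm_\phi(y)+(-1)^xm_\phi(z)+O(\Xi),\]
where $\Xi=(J^5t^{-2}\|\phi\|_\infty+J^3t^{-1}\|\nabla\phi\|_\infty)\max_{|k|\leq2J}M_k$. In particular, for $|j|+|k|\leq J$,
\begin{equation}\label{ejek}
\int\phi e_je_k=m_\phi(0)+m_\phi(j+k)+m_\phi(j-k)+O(\Xi).
\end{equation}
\end{proposition}

For independent Gaussians, $m=m_1$ would be the indicator function of $0$. We bound the difference by a moment of $L$-functions. Let $\Sigma(\psi)$ be the set of cuspidal representations and unitary Eisenstein representations $\mu_1\boxplus\mu_2$ of $\GL_2(\A_\Q)$ with conductor dividing $q$ and central character $\psi|_{\A_\Q^\times}$. Holomorphic forms are included, and $1/4+t_\sigma^2$ denotes the Casimir eigenvalue of $\sigma$. In the two cases let $L^*(\sigma)$ be $L(1,\ad\sigma)$ and $|L(1,\mu_1\overline{\mu_2})|^2$, and let $d\sigma$ be counting measure and Lebesgue measure, each divided by $L^*(\sigma)$. Define
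\[Y(t)=1+t^{-\frac43}\sum_{\psi\in\Psi(t)}\ \int\limits_{\substack{\sigma\in\Sigma(\psi)\\|t_\sigma|\leq t^{2/3}}}\bigl|L(\tfrac12,\widetilde\sigma\times g_\psi)\bigr|^2\,d\sigma,\qquad \EE=t^{-\frac13}Y(2t)^{\frac12},\qquad H=t^{\frac13+\delta}.\]

\begin{proposition}\label{wickprop}
For $g\in\DD(t)$ and $1\leq J\leq H$,
\[\max_{|k|\leq2H}M_k\lesssim t^{\frac13}\EE,\qquad \sum_{|x|\leq J}|m(x)-1_{x=0}|\lesssim J\EE.\]
In particular, $\Xi\lesssim\EE$ when $\phi=1$ and $J=H$.
\end{proposition}

These two propositions control the $L^4$-norm of a certain vector in the representation generated by $g_\psi$. That norm in turn controls $Y(t)$, which closes the argument.

\begin{proposition}\label{secondprop}
We have $Y(t)\lesssim Y(2t)^{1/4}$.
\end{proposition}

Theorem \ref{ballthm} needs two first moments as well.

\begin{proposition}\label{firstprop}
\emph{(1)} Let $\psi\in\Psi(t)$ be trivial on $\A_\Q^\times$, with $\kappa=0$, and let $t^{1/3}\leq T\leq t^{2/5}$. Integrating over nonholomorphic $\sigma\in\Sigma(\psi)$, we have
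\[\int_{|t_\sigma|\leq T}\bigl|L(\tfrac12,\sigma\times g_\psi)\bigr|\,d\sigma\ll T^{2+\e}.\]
\emph{(2)} Let $\int df$ denote the spectral sum and integral over an orthonormal Hecke basis of the nonconstant spectrum of $\Gamma_0(q)\backslash\Hb$. For $T\geq1$ and $w$ in a fixed compact set,
\[\int_{|t_f|\leq T}\bigl|L(\tfrac12,f)L(\tfrac12,f\times\chi_D)\bigr|\,|f(w)|^2\,df\ll T^{2+\e}.\]
\end{proposition}

\subsection{Related Methods and the Structure of the Paper}

Propositions \ref{pairingprop} and \ref{wickprop} replace the treatment of the bulk and transition ranges by summation formul\ae{} in \cite{HK}. The idea of comparing two expansions of a quartic integral is due to Bernstein and Reznikov \cite{BR}, and raising operators are used for this purpose in the conformal bootstrap \cite{KMP,A+}. With an Eisenstein series in place of $g_\psi$, the bound $Y(t)\ll t^\e$ goes back to Jutila and Motohashi \cite{JM}, and Proposition \ref{firstprop} (1) to Jutila \cite{Jut}. Our proofs use periods and localised test vectors, in the spirit of \cite{Rez,MV,NV,BJN}. They need no exact local constants, which is why the level may be arbitrary.

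Section \ref{theoremsect} deduces the theorems, and Sections \ref{pairingsect} to \ref{firstsect} prove the four propositions. Appendix \ref{appendix} collects the automorphic results that we quote and their immediate consequences.

\subsection{Connections to Subconvexity}

In the setting of \cite{HK}, fix a Maa\ss{} newform $f$ of level dividing $D$ with $L(\frac12,f)L(\frac12,f\times\chi_D)\neq0$, and fix a small $R$. The spectral expansion in \cite[Section 2]{HK} gives $\Var(g_\psi;R)\gg t^{-1-\e}L(\frac12,f\times g_{\psi^2})$. Thus \eqref{variance} contains the Weyl bound $L(\frac12,f\times g_{\psi^2})\ll t^{2/3+\e}$ (cf.~\cite{LLY}), and any better exponent in \eqref{variance} would be a sub-Weyl bound. We do not cross this barrier, so the expected estimate $\Var(g;R)\ll t^\e/(Rt)$ is proved only for $R\leq t^{-2/3}$. Nor do we treat nondihedral forms: as in \cite{HK}, the factorisation of the triple product $L$-function is essential.

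\section{Proofs of Theorems \ref{fourththm}, \ref{variancethm}, and \ref{ballthm}}\label{theoremsect}

We assume the four propositions. By the convexity bound, $\vartheta=\limsup\log Y(t)/\log t$ is finite. Proposition \ref{secondprop} gives $\vartheta\leq\vartheta/4+O(\delta)$ for every small $\delta$. Hence
\[Y(t)\ll t^\e,\qquad \EE\lesssim t^{-\frac13},\qquad \max_{|k|\leq2H}M_k\lesssim1.\]
Since $\delta$ is arbitrary, it suffices to prove each estimate with $\lesssim$.

\begin{proof}[Proof of Theorem \ref{fourththm}]
The first formula is \eqref{ejek} with $j=k=0$ together with Proposition \ref{wickprop}.

For the second, let $S^+$ and $S^-$ be the means of $e_k$ over the even and the odd $k\in[1,t^{1/4}]$. Applying \eqref{ejek} with $J=2t^{1/4}$, once for $j=k=0$ and once for $j+k$ odd, we find that
\[\int\phi g^4=3\int\phi S^+S^-+\tO(t^{-\frac14}).\]
By \eqref{ejek} with $\phi=1$ and Proposition \ref{wickprop}, $\|S^\pm-1\|_2^2\lesssim t^{-1/4}$. So it is enough to show that $\int\phi(e_k-1)\lesssim t^{-1/6}$. By Lemma \ref{cosinelemma}, $e_k-1=p_k(\Delta)(g^2-1)$ with $p_k(\lambda)\ll1$ for $0\leq\lambda\leq t^{4/3}$. This part of the spectrum contributes $\tO(t^{-1/6})$ by Lemma \ref{lowlemma}. The rest contributes $O(t^{-4/3}\|\Delta\phi\|_2M_k^{1/2})$.

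In the complex case $g_\psi$ and $\overline{g_\psi}$ are orthogonal newforms. So $\sqrt2\,\Re(e^{i\theta}g_\psi)\in\DD(t)$, and the mean over $\theta$ of its fourth power is $\frac32|g_\psi|^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variancethm}]
Define $\beta=\beta(\lambda)\in[0,\pi]$ by
\begin{equation}\label{beta}
\min\{\lambda,4t^2\}=4t^2\sin^2(\beta/2).
\end{equation}
For $0\leq k\leq t^{1/3}$, Lemma \ref{cosinelemma} and \eqref{ejek} give
\[\int\cos k\beta\,d\nu=\langle e_k,g^2-1\rangle+\tO(t^{-\frac13})=m(0)-1+2m(k)+\tO(t^{-\frac13}).\]
Here the range $\lambda>4t^2+t\log^2t$ is negligible by Lemma \ref{lowlemma} and the Cauchy--Schwarz inequality. By Proposition \ref{wickprop}, $\nu$ has mass $2+\tO(t^{-1/3})$, and
\[\sum_{1\leq k\leq t^{1/3}}\frac1k\left|\int\cos k\beta\,d\nu\right|\lesssim t^{-\frac13}.\]
The Erd\H os--Tur\'an inequality, applied to the distribution of $\pm\beta$, now yields \eqref{arcsine}.

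We have $\Var(g;R)=\int h_R(r)^2\,d\nu$, where $\lambda=1/4+r^2$ and
\[h_R(r)=\frac{R}{\pi\sinh\frac R2}\int_{-1}^1\left(1-\frac{\sinh^2\frac{Ru}2}{\sinh^2\frac R2}\right)^{\frac12}e^{iRru}\,du\]
is the Selberg transform of the normalised ball \cite{Hum}. One integration by parts gives $h_R(r)\ll(1+R|r|)^{-1}$. If $R>t^{-1/6}$, splitting at $\lambda=t^{4/3}$ shows that both sides of \eqref{variance} are $\tO(t^{-1/3})$.

If $R\leq t^{-1/6}$, put $F(x)=2J_1(x)/x$. Then $h_R(r)=F(Rr)+O(R^2)=F(R\sqrt\lambda)+O(R^2)$. Since $F^2$ has bounded variation, \eqref{variance} follows from \eqref{arcsine} by partial summation. The last assertion follows from $\int_0^\infty F^2=16/(3\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ballthm}]
Let $\eta=t^{-1/3}/2$. Convolve the indicator functions of the balls of radii $R\pm\eta$ with a smooth radial probability density at scale $\eta$, supported in a ball of radius $\eta$. This gives a majorant and a minorant for the ball of radius $R$. Their integrals differ from its volume by a factor $1+O(\eta/R)$, which is acceptable. Their normalised Selberg transforms are $O_A((1+R|r|)^{-1}(1+\eta|r|)^{-A})$.

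We expand $|g_\psi|^2$ spectrally on $\Gamma_0(q)\backslash\Hb$. Since $\|g_\psi\|_4\ll1$, the local Weyl law shows that the range $|t_f|>H$ is negligible. For $1\leq T\ll H$, we use Lemma \ref{triplelemma} with $\psi_1=\psi$ and $\psi_2=\overline{\psi'}$, the Cauchy--Schwarz inequality, and both parts of Proposition \ref{firstprop}, the first for $\psi/\psi'\in\Psi(2t)$. We obtain
\[\int_{T\leq1+|t_f|\leq2T}\bigl|\langle|g_\psi|^2,f\rangle f(w)\bigr|\,df\lesssim(tT)^{-\frac12}HT\lesssim T^{\frac12}t^{-\frac16}.\]
Multiplying by $(1+RT)^{-1}$ and summing dyadically gives $\tO(R^{-1/2}t^{-1/6})$.
\end{proof}

\section{Proof of Proposition \ref{pairingprop}: the Three Pairings}\label{pairingsect}

Products of cusp forms decay rapidly, so we may integrate by parts freely.

\begin{proof}[Proof of Proposition \ref{pairingprop}]
To any $(a,b,c,d)\in\Z^4$ attach the point
\[(x,y,z)=\tfrac12(a+b-c-d,\ a-b+c-d,\ a-b-c+d).\]
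Quadruples of sum zero correspond bijectively to the \emph{even} points of $\Z^3$, those with $x+y+z$ even, and the coordinates are those in the statement. Let $I(x,y,z)=\int\phi g_ag_bg_cg_d$ at even points and $I=0$ at the others. Permuting $b,c,d$ shows that $I$ is symmetric.

Quadruples of sum $\pm1$ correspond to the centres of the unit cubes of $\Z^3$. If the sum is $-1$, raising one entry in each of the four ways produces the four even vertices of the cube. The integral of $\Ra(\phi g_ag_bg_cg_d)$ vanishes, and $\alpha_k=t(1+O(J^2t^{-2}))$ for $|k|\leq2J$. By \eqref{ladder} and H\"older's inequality, the sum of $I$ over these vertices is $O(\Xi J^{-3})$ if the cube lies in $[-J,J]^3$. If the sum is $1$, the same follows by using $\Lo$.

Up to sign, this vertex sum is the mixed third difference of $I$ over the cube. By telescoping,
\begin{equation}\label{box}
\sum_{i,j,k\in\{0,1\}}(-1)^{i+j+k}I(x_i,y_j,z_k)\ll\Xi
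\end{equation}
for all integers $x_i,y_j,z_k\in[-J,J]$.

Suppose that $x,x',y$ are odd and $z$ is even. Taking the pairs $(x,x')$, $(y,z)$, $(z,y)$ in \eqref{box} gives $2I(x,y,z)-2I(x',y,z)\ll\Xi$. So an odd coordinate may be replaced by $1$ at a cost of $O(\Xi)$. With $m_\phi(x)=-I(x,1,1)$, this proves the formula when two coordinates are odd. When all three are even, take the pairs $(x,1)$, $(y,1)$, $(z,1)$ in \eqref{box}.

Finally, \eqref{ejek} is the case $(a,b,c,d)=(j,-j,k,-k)$.
\end{proof}

We record a second consequence of \eqref{ladder}. Since $\Ra e_k=\alpha_kg_{k+1}\overline{g_k}-\alpha_{k-1}g_k\overline{g_{k-1}}$ and $\Lo(g_{k+1}\overline{g_k})=\alpha_k(e_{k+1}-e_k)$,
\begin{equation}\label{recurrence}
\Delta e_k=-\alpha_k^2(e_{k+1}-e_k)+\alpha_{k-1}^2(e_k-e_{k-1}).
\end{equation}

\begin{lemma}\label{cosinelemma}
We have $e_k=p_k(\Delta)g^2$ for polynomials $p_k$ with $p_k(0)=1$. If $|k|\leq t^{2/5}$ and $0\leq\lambda\leq4t^2+t\log^2t$, then with $\beta$ as in \eqref{beta},
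\[p_k(\lambda)=\cos k\beta+O(k^2t^{-1}\log^2t).\]
\end{lemma}

\begin{proof}
The $p_k$ are determined by \eqref{recurrence}, $p_0=1$, and $p_{-k}=p_k$. After division by $t^2$, the recurrence reads
\[p_{k+1}-2\cos\beta\,p_k+p_{k-1}\ll t^{-1}\log^2t\max_{|j|\leq|k|+1}|p_j|.\]
The fundamental solution $\sin k\beta/\sin\beta$ of the unperturbed recurrence is bounded by $|k|$. Hence $p_k-\cos k\beta\ll k^2t^{-1}\log^2t\max_{|j|\leq|k|}|p_j|$. This first shows that the $p_j$ are bounded, and then gives the claim.
\end{proof}

\section{Proof of Proposition \ref{wickprop}: the Gaussian Values}\label{wicksect}

\subsection{The Spectrum of the Squares}

Put $d_j=M_j-M_0+1$, so that $d_0=1$ and $d_{-j}=d_j$. Put $\EE'=\EE+t^{-1/3}M_0$.

\begin{lemma}\label{squarelemma}
For $1\leq J\leq2H$, we have $\sum_{1\leq j\leq J}|d_j|\lesssim J\EE'$.
\end{lemma}

\begin{proof}
Let $\nu_j$ be the spectral measure of $g_j^2$ for $\Delta$. It has mass $M_j$, and $\nu_0$ is $\nu$ plus a unit atom at $0$. By \eqref{ladder}, $\Ra(g_j^2)=-\Lo(g_{j+1}^2)$. Comparing the spectral measures of the two sides gives
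\[b_{2j}\,d\nu_j=b_{2j+1}\,d\nu_{j+1},\qquad b_k=b_k(\lambda)=\lambda+k(k+1).\]
Thus $\nu_{j+1}$ is $(b_{2j}/b_{2j+1})\nu_j$ plus an atom at the zero of $b_{2j+1}$. The atom comes from the kernel of $\Lo$. Its mass is therefore $\eta_{j+1}$, where $\eta_\ell$ is the squared norm of the projection of $g_\ell^2$ to holomorphic cusp forms of weight $4\ell$. The atom at $0$ disappears in the first step. So for $j\geq1$,
\[d_j=-\int\bigl(1-\Pi_{0,j}(\lambda)\bigr)\,d\nu+\sum_{1\leq\ell\leq j}\Pi_{\ell,j}\bigl(2\ell(1-2\ell)\bigr)\eta_\ell,\qquad \Pi_{\ell,j}=\prod_{\ell\leq i<j}\frac{b_{2i}}{b_{2i+1}}.\]
For $\lambda>0$ we have $0\leq1-\Pi_{0,j}\leq\min\{1,2j^2/\lambda\}$. Splitting at $\lambda=t^{4/3}$ and using Lemma \ref{lowlemma}, we see that the integral is $\tO(\EE')$.

At $\lambda=2\ell(1-2\ell)$ we have $b_k=(k+2\ell)(k-2\ell+1)$, which is log-concave for $k\geq2\ell$. Hence $b_{2i}/b_{2i+1}\leq b_{2i+1}/b_{2i+2}$, and
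\[\Pi_{\ell,j}^2\leq\frac{b_{2\ell}}{b_{2j}}\leq\frac{2\ell}{(j-\ell+1)^2}.\]
Summed over $j\leq J$, the atoms contribute $O(\log t\sum_{\ell\leq J}\ell^{1/2}\eta_\ell)$. This is $\tO(J\EE)$ by Lemma \ref{lowlemma}.
\end{proof}

\subsection{Determination of the Fourth Moment}

\begin{proof}[Proof of Proposition \ref{wickprop}]
Lemma \ref{squarelemma} shows that $M=\max_{|k|\leq2H}M_k\lesssim t^{1/3}\EE'$. So $\Xi\lesssim\EE'$ for $\phi=1$ and $J=H$. Write $M_0=3(1+\theta)$. The case $j=k$ of \eqref{ejek} is $M_j=2m(0)+m(2j)+\tO(\EE')$, whence
\begin{equation}\label{m2j}
m(2j)=\theta+d_j+\tO(\EE')\qquad(|2j|\leq H).
\end{equation}
Let $S=\sum_kw_ke_k$, with $w_k$ proportional to $\omega(k/H)$ and $\sum w_k=1$. We evaluate $\langle S,g^2-1\rangle$ in two ways. By \eqref{ejek}, \eqref{m2j}, and Lemma \ref{squarelemma},
\[\langle S,g^2-1\rangle=m(0)-1+2\sum_kw_km(k)+\tO(\EE')=\theta\Bigl(1+2\sum_{k\text{ even}}w_k\Bigr)+\tO(\EE').\]
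Spectrally, the range $\lambda\leq t^{4/3}$ contributes $\tO(\EE)$ by Lemmata \ref{cosinelemma} and \ref{lowlemma}. For the rest, note that $\alpha_k^2/t^2$ is a function of $k/H$ with bounded derivatives. Summation by parts in \eqref{recurrence} therefore gives $\|\Delta^lS\|_2\ll_l(t/H)^{2l}M^{1/2}$. So the range $\lambda>t^{4/3}$ contributes $O_l(t^{-2l\delta}M)$, which is $\tO(\EE')$ for large $l$.

It follows that $\theta\lesssim\EE'\ll\EE+t^{-1/3}|\theta|$. For small $\delta$ and large $t$ the last term can be absorbed. Hence $\theta\lesssim\EE$ and $\EE'\lesssim\EE$. The proposition now follows from \eqref{m2j} and Lemma \ref{squarelemma}.
\end{proof}

\section{Proof of Proposition \ref{secondprop}: the Second Moment}\label{secondsect}

\subsection{The Test Vectors}

Fix $\psi\in\Psi(t)$ and set
\[Q=q^3,\qquad N=t^{\frac43+\frac\delta2},\qquad \Lambda=\frac{t^2}{4\pi^2N},\qquad U(y)=N^{\frac14}\omega\left(\frac{y-N}{\sqrt N}\right).\]
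For $\sigma\in\Sigma(\psi)$, let $W_\sigma$ be the archimedean Whittaker function with $W_\sigma(\ma(y))=U(y)$. Let $\varphi_\sigma\in\sigma$ be the form on $\Gamma_1(Q)\backslash\PSL_2(\R)$ whose nonconstant Fourier terms are
\[\sum_{(n,q)=1}\frac{\lambda_\sigma(|n|)}{\sqrt{|n|}}W_\sigma(\ma(n)u).\]
Its Kirillov function at each $p\mid q$ is $1_{\Z_p^\times}$, so $\|\varphi_\sigma\|^2\asymp L^*(\sigma)$; see Section \ref{kirillovsect}. Define $W$ and $\varphi$ in the same way from $g_\psi$.

Fix a nonzero even smooth $b\geq0$ on $\R^2$, supported where $1\leq|v_1|\leq2$ and $1\leq v_2/v_1\leq2$. For $v\in\Z^2$, let $\chi(v)=\chi_D(v_2)$ if $Q\mid v_1$ and $(v_2,Q)=1$, and let $\chi(v)=0$ otherwise. Define
\[\Phi(v)=b(v)e\left(-\Lambda\frac{v_1}{v_2}\right),\qquad P_\rho(u)=\rho\sum_{v\in\Z^2}\chi(v)\Phi(\rho vu),\qquad E=\int_0^\infty P_\rho\,\frac{d\rho}\rho.\]
Since $\chi$ has mean zero, Poisson summation shows that $P_\rho$ decays rapidly as $\rho\to0$. So $E$ is the value at $s=1/2$ of the entire Eisenstein series $\int\rho^{2s-1}P_\rho\,d\rho/\rho$.

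\begin{lemma}\label{lowerlemma}
If $|t_\sigma|\leq t^{2/3}$, then $|\langle\varphi E,\varphi_\sigma\rangle|\gg N^{-1/2}|L(\frac12,\widetilde\sigma\times g_\psi)|$.
\end{lemma}

\begin{proof}
The function $\varphi\overline{\varphi_\sigma}$ has nebentypus $\chi_D$. We unfold for large $\Re(s)$ in the coordinates $\mn(\cdot)\ma(y)\mw\mn(x)$, noting that $\mw\mn(x)$ has bottom row $(1,x)$. The imprimitive $v$ supply the factor $L(2s,\chi_D)$. After continuation to $s=1/2$, the inner product is a positive constant times
\begin{equation}\label{unfold}
L(\tfrac12,\widetilde\sigma\times g_\psi)\int_1^2\left(\int_0^\infty b(\rho,\rho x)\,d\rho\right)e\left(-\frac\Lambda x\right)\mathcal I(x)\,dx,
\end{equation}
where
\[\mathcal I(x)=\int_{\R^\times}W(\ma(y)\mw\mn(x))\overline{W_\sigma(\ma(y)\mw\mn(x))}\,|y|^{-\frac12}\,d^\times y.\]
By the Mellin--Parseval formula and the functional equation \eqref{localfe} at $s=3/4+i\tau$,
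\[\mathcal I(x)=\frac1{4\pi}\sum_{j=0,1}\int_{\R}\gamma(s,g_\psi\otimes\operatorname{sgn}^j)\overline{\gamma(s,\sigma\otimes\operatorname{sgn}^j)}\left|\int_0^\infty U(y)e(xy)y^{\frac14+i\tau}\,d^\times y\right|^2d\tau.\]
The last factor is nonnegative and has total integral $\asymp N^{1/2}$. The gamma factors are bounded. Repeated integration by parts in $y$ lets us restrict, with negligible error, to
\[|\tau+2\pi Nx|\leq N^{\frac12}t^{\frac\delta2}.\]
In this range, for complex $r$ with $|r|\leq t$, Taylor expansion of $\log\Gamma$ gives
\[\Gamma(s+ir)\Gamma(s-ir)=\Gamma(s)^2\exp\left(\frac{ir^2}\tau+O\left(\frac{|r|^2}{N^2}+\frac{|r|^4}{N^3}\right)\right).\]
The error is $o(1)$. Moreover $t_\sigma^2/\tau=o(1)$ and $-t^2/\tau=2\pi\Lambda/x+O(t^{-\delta/4})$. By \eqref{gamma}, the product of gamma factors is therefore a positive quantity $\asymp N^{-1}$ times $e(\Lambda/x)(1+o(1))$, for both $j$. Thus $\Re(e(-\Lambda/x)\mathcal I(x))\gg N^{-1/2}$, and the lemma follows from \eqref{unfold}.
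\end{proof}

\subsection{The Size of the Test Vectors}

Let $\hgt(u)=\max_{0\neq v\in\Z^2}|vu|^{-2}$. We take norms on $\Gamma(Q)\backslash\SL_2(\R)$.

\begin{lemma}\label{philemma}
We have $\|\varphi\|_4^4\lesssim Y(2t)^{1/2}$. For $V\gg1$ and every $A$,
\[\int_{\hgt\geq V}|\varphi|^2\ll_A t^\e V^{-1}(1+V/N)^{-A}.\]
\end{lemma}

\begin{proof}
Let $\varphi^0$ be defined like $\varphi$, but summing over all $n\neq0$. Then $\varphi(u)$ is a combination of the $\varphi^0(\ma(d)u)$, $d\mid q^2$, with bounded coefficients. So $\|\varphi\|_4\ll\|\varphi^0\|_4$, and $\|\varphi^0\|_2\ll t^\e$.

Right translation preserves norms, so we may replace the Kirillov function by $U(2\pi Ny/t)$. This is a bump of width $\asymp tN^{-1/2}$ at $y=t/2\pi$. By \eqref{lie}, the operator that multiplies type $k$ by $k$ is
\[Z=\frac{4\pi^2y^2-t^2-\frac14}{4\pi y}-\frac y{4\pi}\frac{d^2}{dy^2}.\]
Applying $Z$ to such a bump gives another, multiplied by $O(tN^{-1/2}+N/t)=O(Ht^{-\delta/2})$. The coefficient of type $k$ is thus $O_l(t^\e(Ht^{-\delta/2}/|k|)^l)$ for every $l$. Since $\|g_k\|_\infty\ll(t+|k|)^{O(1)}$ by the Sobolev inequality for cusp forms, the types $|k|>H/2$ are negligible.

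Splitting $g_\psi$ into real and imaginary parts, we are left to bound $\|\sum_{|k|\leq H/2}c_kg_k\|_4^4$ for $g\in\DD(t)$ and $\sum|c_k|^2\leq1$. This is at most
\[\sum_{a+b+c+d=0}|c_ac_bc_{-c}c_{-d}|\left|\int g_ag_bg_cg_d\right|.\]
If any one of $a+b$, $a+c$, $a+d$ is fixed, the sum of $|c_ac_bc_{-c}c_{-d}|$ is at most $1$. Propositions \ref{pairingprop} and \ref{wickprop} therefore give the bound $\tO(H\EE)=\tO(Y(2t)^{1/2})$.

For the second claim, let $\gamma\in\SL_2(\Z)$. Then $\varphi(\gamma u)=\sum_{n\neq0}c(n)W(\ma(n/Q)u)$, where $c(n)$ is a value of the finite Whittaker function. At $p\mid q$, the translated Kirillov function has norm one and is invariant under $1+Q\Z_p$, so it is bounded. At the other primes $g_\psi$ is tempered. Hence $\sum_{|n|\leq x}|c(n)|^2\ll x^\e$. Parseval's identity at each cusp bounds the integral by a constant times
\[V^{-1}\int_{\mathrm{SO}(2)}\int_{|y|\geq V/Q}|y|^\e|W(\ma(y)k)|^2\,d^\times y\,dk.\]
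By \eqref{lie}, derivatives of $W$ of order $l$ have norm $O_l(N^l)$. So $\int|y|^{2l}|W(\ma(y)k)|^2\,d^\times y\ll_lN^{2l}$, and the claim follows.
\end{proof}

The next lemma is a version of the classical $L^4$ argument for curves; cf.~\cite{Zyg}.

\begin{lemma}\label{poincarelemma}
Let $c$ be a bounded $Q$-periodic function on $\Z^2$. Let $b^*$ have bounded derivatives and be supported where $|v_1|\asymp1$ and $1\leq v_2/v_1\leq2$. Put $\Phi^*(v)=b^*(v)e(-\Lambda v_1/v_2)$ and
\[P^*_\rho(u)=\rho\sum_{v\textup{ primitive}}c(v)\Phi^*(\rho vu).\]
If $\rho\gg\Lambda^{-1/2}$, then $\|\varphi P_\rho^*\|_2\lesssim Y(2t)^{1/8}\min\{1,t/\rho\}$.
\end{lemma}

\begin{proof}
For any $u$, the contributing vectors $vu$ have length $\asymp\rho^{-1}$ and integral pairwise determinants. Up to the choice of $\pm v$, their slopes are therefore $\gg\rho^2$ apart. If $\rho\geq1$, it follows that $P_\rho^*\ll\rho$, with support in $\hgt\gg\rho^2$. The second part of Lemma \ref{philemma} then suffices.

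If $\rho\leq1$, it is enough by the first part to show that $\|P_\rho^*\|_4^4\ll\log t$. By invariance of the measure, it suffices to bound, uniformly in $u$,
\[\iint|P_\rho^*(u\mn(x)\ma(y))|^4\omega(4x)\omega(4y-4)\,dx\,dy.\]
Expand the fourth power. Let $\theta_1,\dots,\theta_4\in[1/2,3]$ be the slopes $(vu)_2/(vu)_1$ of the four vectors, and put $r_i=(x+\theta_i)^{-1}$. The phase is $-\Lambda yf(x)$, where $f=r_1+r_2-r_3-r_4$. Set
\[\mathfrak d=|\theta_1+\theta_2-\theta_3-\theta_4|+|\theta_1\theta_2-\theta_3\theta_4|.\]
The pairs $(\theta_1+\theta_2,\theta_1\theta_2)$ and $(r_1+r_2,r_1^2+r_2^2)$ are rational functions of each other and of $x$, with denominators $\asymp1$. Hence $f^{(l)}\ll_l\mathfrak d$ and $|f|+|f'|\gg\mathfrak d$. The gradient of the phase is thus $\gg\Lambda\mathfrak d$, and integration by parts bounds the term by $O(\rho^4(1+\Lambda\mathfrak d)^{-4})$.

Now $\mathfrak d\gg|\theta_1+\theta_2-\theta_3-\theta_4|+|\theta_1-\theta_3||\theta_1-\theta_4|$ and $\Lambda\rho^2\gg1$. Summing first over $\theta_2$, and using the spacing of the slopes, we obtain the bound
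\[\rho^4\cdot\rho^{-2}\sum_{j,k\ll\rho^{-2}}(1+\rho^2|jk|)^{-2}\ll\log t.\qedhere\]
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Proposition \ref{secondprop}]
By Lemma \ref{lowerlemma} and Bessel's inequality, the contribution of $\psi$ to $Y(t)$ is $\tO(\|\varphi E\|_2^2)$. So we must show that $\|\varphi E\|_2\lesssim Y(2t)^{1/8}$.

Extracting the greatest common divisor of the entries of $v$ gives $P_\rho=\sum_{d\geq1}d^{-1}P^*_{d\rho}$, with $c(v)=\chi(dv)$ in the $d$-th term. Lemma \ref{poincarelemma} then gives the required bound for the range $\rho\geq\Lambda^{-1/2}$.

For $\rho<\Lambda^{-1/2}$ we use Poisson summation with $\widehat\Phi(\xi)=\int\Phi(v)e(v_1\xi_2-v_2\xi_1)\,dv$. This transform commutes with $\SL_2(\R)$. The phase in $\widehat\Phi(\Lambda\xi)$ is $\Lambda(-v_1/v_2+v_1\xi_2-v_2\xi_1)$. Its only critical point is $v=(\xi_1\xi_2^{-2},\xi_2^{-1})$, which is nondegenerate, and the critical value is $-\Lambda\xi_1/\xi_2$. By stationary phase,
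\[\Lambda\widehat\Phi(\Lambda\xi)=\Phi^*(\xi)+O_A\bigl(\Lambda^{-A}(1+|\xi|)^{-3}\bigr),\]
with $\Phi^*$ as in Lemma \ref{poincarelemma}. Put $\rho'=(Q\Lambda\rho)^{-1}\gg\Lambda^{-1/2}$. Then
\[P_\rho(u)=\rho'\sum_{v\neq0}c(v)\Lambda\widehat\Phi(\Lambda\rho'vu)\]
for a bounded $Q$-periodic $c$. The term $v=0$ is absent because $\chi$ has mean zero. The contribution of $\Phi^*$ is bounded as before. The error term contributes $O(\Lambda^{1-A}\hgt^{3/2})$ to $E$, which is negligible by Lemma \ref{philemma}.
\end{proof}

\section{Proof of Proposition \ref{firstprop}: the First Moments}\label{firstsect}

\subsection{Toric Periods}

\begin{proof}[Proof of Proposition \ref{firstprop} (1)]
We use Waldspurger's formula \eqref{waldspurger}. There are $O(1)$ possible quaternion algebras $B$, so we fix one. Let $\mathbf G=B^\times/\Q^\times$ and $\mathbf T=K^\times/\Q^\times$.

At each $p\mid q$ there is a vector of bounded level with local factor $I_p\gg1$. If $p$ splits in $K$, take the Kirillov function $\overline{\psi_p}1_{\Z_p^\times}$. Otherwise $\mathbf T(\Q_p)$ is compact, and we take the $\overline{\psi_p}$-eigenvector. In a principal series, this is the function in the induced model that equals $\overline{\psi_p}$ on $\mathbf T(\Q_p)$, so its level is bounded. The square-integrable representations of bounded conductor give only finitely many further cases. Thus all our vectors are fixed by one compact open subgroup $\mathcal U$.

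Let $f_\sigma$ be the unit vector with these components, spherical at the other primes, and with archimedean Kirillov function proportional to $T^{1/2}\omega(y-T)$. We apply \eqref{waldspurger} to its translate by $\mn(\xi)$, where $\xi=-t/(2\pi T)$. Stationary phase gives
\[I_\infty\asymp T\left|\int\omega(y-T)e(\xi y)y^{it}\,d^\times y\right|^2\asymp\frac Tt.\]
So it suffices to show that the spectral sum of the squared periods of the $\mn(\xi)f_\sigma$ is $O(T^{3+\e}/t)$.

By duality, we need only bound the squared period of $\mn(\xi)f$ for a spectral combination $f$ of the $f_\sigma$ with $\|f\|_2=1$. By \eqref{lie}, $\|\mathsf Df\|_2\ll T^{\deg\mathsf D}$ for each monomial $\mathsf D$ in the Lie algebra. Let $\mathcal B$ be the ball of radius $1/T$ about the identity of $\mathbf G(\R)$. Sobolev's inequality gives
\[|f(x)|\ll T^3\sum_{\deg\mathsf D\leq4}T^{-\deg\mathsf D}\int_{\mathcal B}|\mathsf Df(xu)|\,du.\]
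We insert this into the period and apply the Cauchy--Schwarz inequality on $\mathbf G(\Q)\backslash\mathbf G(\A_\Q)$. The squared period is bounded by a constant times
\begin{equation}\label{count}
T^3\sum_{\gamma\in\mathbf G(\Q)}\vol\bigl\{(h_1,h_2)\in\Omega^2:h_1^{-1}\gamma h_2\in\mn(\xi)\mathcal B\mathcal B^{-1}\mn(-\xi)\,\mathcal U\bigr\},
\end{equation}
where $\Omega$ is a fixed compact set covering $\mathbf T(\Q)\backslash\mathbf T(\A_\Q)$.

Write $B=K+Kj$, with $j$ acting on $K$ by Galois conjugation. The conditions at the finite places let us represent $\gamma$ by $\gamma_1+\gamma_2j$, with $\gamma_1,\gamma_2$ in a fixed fractional ideal and with reduced norm in a fixed finite set. At infinity, normalise $h_1^{-1}\gamma h_2$ as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=\mn(\xi)u\mn(-\xi)$, where $\det u=1$ and $u=1+O(1/T)$. Then
\begin{equation}\label{constraints}
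a+d=2+O(T^{-2}),\qquad c\xi=a-1+O(T^{-1}),\qquad c\ll T^{-1}.
\end{equation}
The first relation excludes $\gamma_1=0$. There are $O(1)$ terms with $\gamma_2=0$. For these $b=c=0$, which forces $a-d\ll(T|\xi|)^{-1}$. They contribute $O(T^2/|\xi|)=O(T^3/t)$.

For the other terms, $\ell=bc$ depends only on $\gamma$ and is a nonzero rational of bounded denominator. Together with the reduced norm, it determines the norms of $\gamma_1$ and $\gamma_2$. So the $\gamma$ with given $\ell$ form $O(|\ell|^\e)$ orbits under left and right multiplication by units of $K$. By unfolding, an orbit contributes $O(T^3)$ times the measure of the set of $(\log|a|,\log|c|)$ allowed by \eqref{constraints}.

Since $ad=1+\ell$, we have $(a-d)^2=-4\ell+O(T^{-2})$. Thus $|a-1|\asymp|a-d|\asymp|\ell|^{1/2}$, and $\ell\ll T^2$ because $|\xi|\leq T^2$. The derivative of $a+d$ with respect to $\log|a|$ is $a-d$. So the first relation confines $\log|a|$ to a set of measure $O(T^{-2}|\ell|^{-1/2})$. Given $a$, the second confines $\log|c|$ to an interval of length $O(T^{-1}|\ell|^{-1/2})$. These terms contribute $O(\sum_\ell|\ell|^{-1+\e})=O(T^\e)$ to \eqref{count}. This suffices, as $T^3\geq t$.
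\end{proof}

\subsection{A Weighted Local Weyl Law}

\begin{proof}[Proof of Proposition \ref{firstprop} (2)]
Both $L$-functions have conductor $O(T^2)$. By the Cauchy--Schwarz inequality and the approximate functional equation, we may replace their product by
\[\Bigl|\sum_{n\leq T^{1+\e},\,(n,q)=1}\frac{x_n\lambda_f(n)}{\sqrt n}\Bigr|^2=\sum_{\ell\leq T^{2+\e}}\frac{y_\ell\lambda_f(\ell)}{\sqrt\ell},\]
where $|x_n|\leq1$ and $y_\ell\ll T^\e$ are independent of $f$. We use the amplified pre-trace formula as in \cite{IS}. Choose a point-pair invariant of size $O(T^2)$, supported on distances $O(1/T)$, whose Selberg transform is nonnegative on the spectrum and at least $1$ for $|t_f|\leq T$. This gives the bound
\[T^{2+\e}\sum_{\substack{\gamma\in\mathrm M_2(\Z),\ 1\leq\det\gamma\leq T^{2+\e}\\ \operatorname{dist}(\gamma w,w)\ll1/T}}\frac1{\det\gamma}.\]
A matrix in this sum with $\det\gamma\asymp L$ has size $O(\sqrt L)$. It lies within $O(\sqrt L/T)$ of the plane spanned by the stabiliser of $w$. By comparing volumes, there are $O(L(1+\sqrt L/T)^2)=O(LT^\e)$ such matrices. Summing dyadically completes the proof.
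\end{proof}

\appendix

\section{Automorphic Tools}\label{appendix}

\subsection{The Kirillov Model}\label{kirillovsect}

We refer to \cite{JL} and \cite[Section 3]{MV}. Let $\sigma$ be a generic unitary representation of $\PGL_2(\R)$ with Casimir eigenvalue $\lambda=1/4+r^2$. The map $W\mapsto W(\ma(\cdot))$ is an isometry from its Whittaker model into $L^2(\R^\times,d^\times y)$, and its image contains $C_c^\infty(\R^\times)$. The upper unipotent, diagonal, and lower unipotent generators act by
\begin{equation}\label{lie}
2\pi iy,\qquad y\frac d{dy},\qquad \frac i{2\pi}\left(y\frac{d^2}{dy^2}+\frac\lambda y\right).
\end{equation}
For $j\in\{0,1\}$, the local functional equation is
\begin{equation}\label{localfe}
\int W(\ma(y)\mw)\operatorname{sgn}(y)^j|y|^{\frac12-s}\,d^\times y=\gamma(s,\sigma\otimes\operatorname{sgn}^j)\int W(\ma(y))\operatorname{sgn}(y)^j|y|^{s-\frac12}\,d^\times y,
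\end{equation}
where, for principal and discrete series alike,
\begin{equation}\label{gamma}
\gamma(s,\sigma\otimes\operatorname{sgn}^j)^{-1}=2(2\pi)^{-2s}\Gamma(s+ir)\Gamma(s-ir)(\cos\pi s\pm\cosh\pi r).
\end{equation}
For components of automorphic representations, the exponent $7/64$ towards the Ramanujan conjecture \cite{KS} shows that on $\Re(s)=3/4$ the integrals converge and the gamma factor is uniformly bounded.

Globally, the squared norm of a pure tensor that is normalised and spherical outside $q\infty$ is $\asymp L^*(\sigma)\prod_{v\mid q\infty}\|W_v\|^2$ \cite[Lemma 2.2.3]{MV}. Eisenstein series are always normed through the induced model.

\subsection{Triple Products}

Let $\psi_1,\psi_2\in\Psi(t)$. Then $\psi_1\psi_2\in\Psi(2t)$, while $\psi_1\psi_2'$ belongs to a fixed finite set of characters of finite order. For $\sigma\in\Sigma(\psi_1\psi_2)$ we have the factorisation
\[\mathcal T(\sigma):=\bigl|L(\tfrac12,\widetilde\sigma\times g_{\psi_1}\times g_{\psi_2})\bigr|=\bigl|L(\tfrac12,\widetilde\sigma\times g_{\psi_1\psi_2})L(\tfrac12,\widetilde\sigma\times g_{\psi_1\psi_2'})\bigr|,\]
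in which the last automorphic induction need not be cuspidal.

\begin{lemma}\label{triplelemma}
Let $u,v$ be functions on $X$ of norm one in the representations generated by $g_{\psi_1},g_{\psi_2}$. Let $f$ be a unit vector of level $q$ in $\sigma\in\Sigma(\psi_1\psi_2)$. If $f$ has type zero, then
\[|\langle uv,f\rangle|^2\ll t^\e\frac{\mathcal T(\sigma)}{L^*(\sigma)}\frac{e^{-\pi\max\{0,|t_\sigma|-2t\}}}{t^{1/2}(1+|t_\sigma|)(1+|2t-|t_\sigma||)^{1/2}}.\]
If $f$ is holomorphic of weight $4\ell\leq t$, and $u_\ell,v_\ell$ are defined by raising as in \eqref{ladder}, then
\[|\langle u_\ell v_\ell,f\rangle|^2\ll t^{-1+\e}\ell^{-\frac12}\frac{\mathcal T(\sigma)}{L^*(\sigma)}.\]
\end{lemma}

\begin{proof}
We may assume that the vectors are pure tensors. Ichino's formula \cite{Ich} states that the squared period is a constant $\asymp1$ times
\[\frac{\mathcal T(\sigma)}{L^*(\sigma)L(1,\ad g_{\psi_1})L(1,\ad g_{\psi_2})}\]
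times the product, over the places dividing $q\infty$, of the integrals over $\PGL_2$ of the three normalised matrix coefficients. For Eisenstein series the same follows from unfolding and \cite[Lemma 3.4.2]{MV}. We have $L(1,\ad g_{\psi})=L(1,\chi_D)L(1,\psi/\psi')=t^{o(1)}$. The integrals at $p\mid q$ are $O(1)$ by the decay of matrix coefficients \cite[Section 2.5]{MV}, since the levels are bounded, two representations are tempered, and the third has exponent at most $7/64$. For type zero, the archimedean integral is evaluated in \cite[Theorem 3]{Wat}, and Stirling's formula gives the stated bound; see \cite[Section 2]{HK}.

In the holomorphic case, the Cartan decomposition bounds the archimedean integral by a constant times
\[\int_0^\infty F(r)^2\cosh(r/2)^{-4\ell}\sinh r\,dr,\qquad F(r)=\langle\ma(e^r)u_\ell,u_\ell\rangle.\]
Here $F$ is real, $|F|\leq1$, and $F'\ll t$. For $G=F\sqrt{\sinh r}$, the Casimir equation reads
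\[G''+VG=0,\qquad V=t^2+\frac1{4\sinh^2r}+\frac{\ell^2}{\cosh^2(r/2)}.\]
As $V$ decreases, so does $VG^2+G'^2$, and this is $O(t)$ at $r=1/t$. Hence $G^2\ll1/t$ for all $r$, and the integral is $O(t^{-1}\ell^{-1/2})$.
\end{proof}

\begin{lemma}\label{lowlemma}
Let $g\in\DD(t)$, with $\nu$ as in Theorem \ref{variancethm} and $\eta_\ell$ as in the proof of Lemma \ref{squarelemma}. For $1\leq J\leq t^{1/2}$ and every $A$,
\[\nu((0,t^{\frac43}])\ll t^\e\EE,\qquad \sum_{\ell\leq J}\ell^{\frac12}\eta_\ell\ll t^\e J\EE,\qquad \nu((4t^2+t\log^2t,\infty))\ll_At^{-A}.\]
\end{lemma}

\begin{proof}
The spectral large sieve \cite[Proposition 4.7]{Dra}, which covers Maa\ss{} forms, holomorphic forms, and Eisenstein series with nebentypus, gives
\[\int_{|t_\sigma|\leq T}\Bigl|\sum_{n\leq L}x_n\lambda_\sigma(n)\Bigr|^2d\sigma\ll(TL)^\e(T^2+L)\sum_{n\leq L}|x_n|^2.\]
As $\widetilde\sigma\times g_{\psi_1\psi_2'}$ has conductor $O(T^4)$, the approximate functional equation bounds the second moment of its central value by $O(T^{2+\e})$. By the Cauchy--Schwarz inequality, for $1\leq T\leq t^{2/3}$,
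\[\int_{|t_\sigma|\leq T}\mathcal T(\sigma)\,d\sigma\ll T^{1+\e}t^{\frac23}Y(2t)^{\frac12}=T^{1+\e}t\EE.\]
Write $g$ as an orthogonal sum of $O(1)$ vectors in the representations generated by the $g_\psi$. The first two bounds then follow from Lemma \ref{triplelemma} by dyadic summation. The third follows from its exponential factor and the convexity bound.
\end{proof}

\subsection{Waldspurger's Formula}

Let $\psi\in\Psi(t)$ be trivial on $\A_\Q^\times$, and let $\sigma\in\Sigma(\psi)$ be cuspidal with $L(\frac12,\sigma\times g_\psi)\neq0$. By \cite{Tun,Sai}, there is a quaternion algebra $B\supset K$, split at infinity and at all $p\nmid q$, such that the Jacquet--Langlands transfer of $\sigma$ has a nonzero $(\mathbf T,\overline\psi)$-equivariant functional at every place. For a pure tensor $f$ of norm one in this transfer, spherical outside $q\infty$, Waldspurger \cite{Wal} shows that
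\begin{equation}\label{waldspurger}
\left|\int_{\mathbf T(\Q)\backslash\mathbf T(\A_\Q)}f\psi\right|^2\asymp\frac{|L(\frac12,\sigma\times g_\psi)|}{L^*(\sigma)}\prod_{v\mid q\infty}I_v,\qquad I_v=\int_{\mathbf T(\Q_v)}\frac{\langle hf_v,f_v\rangle}{\langle f_v,f_v\rangle}\psi_v(h)\,dh.
\end{equation}
At a split place, $I_v=|\int W_v(\ma(y))\psi_v(\ma(y))\,d^\times y|^2/\|W_v\|^2$.

For Eisenstein $\sigma$, \eqref{waldspurger} holds with $B$ split and is Hecke's formula. Indeed, the period unfolds to $\int_{\mathbf T(\A_\Q)}f\psi$ in the induced model, and restriction identifies the local induced model with $L^2(\mathbf T(\Q_v))$.

\end{document}
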